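\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{dfn*}{Definition}

\newcommand{\br}{\mathbb R}
\newcommand{\be}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{A short proof of L\"uck approximation for lattices in locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

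\begin{abstract}
Carderi's approximation theorem relates the Betti numbers of a Farber sequence of lattices, divided by the covolume, to the $\ell^2$-Betti numbers of the ambient locally compact group. We give a short proof which uses no limit space. A net of the thick part is completed by random points in the thin part, and one trace estimate handles all the resulting nets at once. The argument also allows the lattices to have torsion.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Write $b_i$ for the $i$-th Betti number of a group or of a space. L\"uck \cite{luc} showed that if $\Gamma$ has a finite classifying space, then $b_i(\Gamma_n)/[\Gamma:\Gamma_n]$ tends to the $\ell^2$-Betti number $\beta_i(\Gamma)$ along every chain of finite index normal subgroups with trivial intersection. Farber \cite{far} replaced normality by asymptotic freeness of the coset actions. A unimodular locally compact second countable (l.c.s.c.) group $G$ with a Haar measure $\lambda$ also has $\ell^2$-Betti numbers $\beta_i(G)$, see \cite{pet,kpv}. So one can ask for the same convergence along a sequence of lattices, with the covolume in place of the index.

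To state the hypotheses, fix a proper left invariant metric $d$ defining the topology of $G$, see \cite{str}. For a lattice $\Gamma<G$ put
\[\iota_\Gamma(g)\coloneqq\inf\{d(g,\gamma g)\colon \gamma\in\Gamma\setminus\{1\}\}.\]
This function is $\Gamma$-invariant and satisfies $\iota_\Gamma(g)\leq\iota_\Gamma(g')+2d(g,g')$.

\begin{dfn*}
A sequence of lattices $\{\Gamma_n\}_n$ is \emph{Farber} if for every $s>0$ the volume of $\Gamma_n\bs\{\iota_{\Gamma_n}<s\}$ is $o(\covol(\Gamma_n))$. It is \emph{nowhere thin} if the functions $\iota_{\Gamma_n}$ have a common positive lower bound.
\end{dfn*}

For nowhere thin Farber sequences, convergence was obtained in \cite{7s} for semisimple Lie groups by analytic methods, and in \cite{pst} for totally disconnected groups with a cocompact model by means of Hecke algebras. The latter paper also gives a lower bound for arbitrary Farber sequences. Carderi \cite{car} found a common generalization in terms of \emph{well-covered} $G$-spaces (Definition \ref{dfn:well}). It is the torsion free case of the following statement, see \cite[Theorem 4.2]{car}.

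\begin{thm*}[Theorem \ref{thm:main}]
Let $G$ be a unimodular l.c.s.c.\ group which has a contractible well-covered $G$-space $M$. Every Farber sequence of lattices satisfies
\[\beta_i(G)\leq\liminf_n\frac{b_i(\Gamma_n)}{\covol(\Gamma_n)},\]
and the ratio converges to $\beta_i(G)$ if the sequence is nowhere thin. When $\Gamma_n$ is torsion free, $b_i(\Gamma_n)=b_i(\Gamma_n\bs M)$.
\end{thm*}

We also prove the refinements \cite[Theorems 4.4 and 4.9]{car}, according to which the homology carried by the thick part of $\Gamma_n\bs M$ always grows at the rate $\beta_i(G)$, see Theorem \ref{thm:thick}. In the last section we recover \cite[Corollary 4.3]{car}, which lists three classes of groups to which the conclusion applies. For the third class the construction of $M$ is only sketched in \cite{car}, and we give an argument which does not need it. The results of \cite{car} about rank and cost are not considered here.

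\subsection*{Sketch of the proof}

The proof in \cite{car} builds a regular ultraproduct of the actions on the coset spaces, shows that it is a measurable action, and develops cross sections on nonstandard probability spaces. It then identifies the cross section of the ultraproduct and applies the approximation theorem of \cite{cgs}. We need none of these steps.

Let $D_n$ be a maximal $\Gamma_n$-invariant separated subset of the thick part of $G$. It indexes a family of open subsets of $M$, whose nerve is finite modulo $\Gamma_n$. By L\"uck's integrality argument, the normalized Betti number of this finite complex is close to the normalized trace of $(1-\Delta/c)^k$. Here $\Delta$ is the Laplacian, $c$ bounds its norm, and $k$ is large but independent of $n$. The difficulty is to compare this trace with $\beta_i(G)$, because the nerves are unrelated to each other and have holes over the thin part.

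We fill the holes with the points of one fixed $G$-invariant random net $N_0$. By the Farber condition this barely changes the trace. The new nerve is contractible, and it is chain homotopy equivalent to the nerve of $N_0$ through operators whose norms \emph{do not depend on the lattice}. A short computation (Proposition \ref{prop:uniform}) then shows that the trace tends to $\beta_i(G)$ as $k\to\infty$, uniformly in $n$.

Beyond textbook material, the proof of Theorem \ref{thm:main} uses only the description of $\beta_i(G)$ through a cross section of one free action \cite{gab,kpv}. This is also how $\beta_i(G)$ enters in \cite{car}, and it involves no lattices.

Several ingredients are borrowed. Nerves of nets in the thick part are used in \cite{gel} and \cite{car}, and discarding the thin part to get a lower bound goes back to \cite{pst}. Random nets are used to prove convergence of Betti numbers in \cite{bow,abbg}, following Elek \cite{ele}; see \cite{am} for cross sections as point processes. Proposition \ref{prop:uniform} is a uniform version of the homotopy invariance of the spectrum near zero \cite{gs}, in the setting of \cite{gab}. The point of this note is that, once the holes are filled, this estimate replaces the limit space.

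\section{Nets and chain complexes}

Throughout, $G$ is a unimodular l.c.s.c.\ group, $\lambda$ and $d$ are as above, and the degree $i\geq0$ is fixed. Spaces are Hausdorff, groups act on the left and homology has real coefficients. We write $B(x,r)$ for the open ball in $G$ and $B_r\coloneqq B(1,r)$.

\subsection{Random nets}\label{sect:nets}

A subset of $G$ is $\delta$-\defin{separated} if distinct points of it are at distance at least $\delta$, and $r$-\defin{dense} if it meets every ball of radius $r$. A $\delta$-\defin{net} is a $\delta$-separated and $1$-dense subset.

Fix a free ergodic probability measure preserving action of $G$ on a standard space $(\Omega,\mu)$ with a \emph{cocompact cross section} $Y$. This is a Borel subset such that the action map $U\times Y\to\Omega$ is injective for some neighborhood $U$ of the identity, and $KY=\Omega$ for some compact $K\subseteq G$. These exist, after an invariant null set is discarded, by \cite[Remark 1.1 and Theorem 4.2]{kpv}. Put
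\[N_0(\omega)\coloneqq\{g\in G\colon g^{-1}\omega\in Y\},\qquad\text{so that}\quad N_0(g\omega)=gN_0(\omega).\]
The two conditions on $Y$ make these sets $\delta_0$-separated and $r$-dense for some constants $\delta_0,r>0$. Multiplying $d$ by a constant, we assume that they are $1/2$-dense. From now on $0<\delta\leq\min(\delta_0,1/2)$.

Given a lattice $\Gamma$, we denote by $F\subseteq G$ a Borel fundamental domain, so that $\lambda(F)=\covol(\Gamma)$. A $\Gamma$-\defin{random} $\delta$-net is a measurable family of $\delta$-nets $N(\omega)$, $\omega\in\Omega$, with $N(\gamma\omega)=\gamma N(\omega)$ for all $\gamma\in\Gamma$. Thus $N_0$ is a $\Gamma$-random $\delta$-net for every $\Gamma$. We write $\be$ for the integral over $\Omega$.

\begin{lem}\label{lem:count}
For every $\Gamma$-random $\delta$-net $N$ and every $\Gamma$-invariant open set $W\subseteq G$,
\[\lambda(B_{\delta/2})\;\be|N\cap W\cap F|\leq\lambda(WB_{\delta/2}\cap F).\]
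\end{lem}
\begin{proof}
The left hand side is
\[\sum_{\gamma\in\Gamma}\be\sum_{p\in N\cap W\cap F}\lambda\bigl(B(p,\delta/2)\cap\gamma F\bigr)=\be\sum_{p\in N\cap W}\lambda\bigl(B(p,\delta/2)\cap F\bigr),\]
as one sees by translating the term of index $\gamma$ by $\gamma^{-1}$. The balls in the last sum are disjoint and contained in $WB_{\delta/2}$.
\end{proof}

\subsection{From well-covered spaces to chain complexes}

\begin{dfn}\label{dfn:well}
A \defin{well-covered} $G$-space is a space with a continuous, proper and cocompact action of $G$ and a $G$-invariant cover by relatively compact open sets, all of whose nonempty finite intersections are contractible.
\end{dfn}

In \cite[Definition 4.1]{car} the cover is subject to a further fineness condition, which we do not need. The next definition records what we use about nerves.

\begin{dfn}\label{dfn:res}
Let $X$ be a chain complex of real vector spaces with an action of $G$ and a $G$-invariant basis of \emph{cells}. Assume that the boundary matrices are integral and that $X$ is augmented by sending every $0$-cell to $1$. Assume also that each cell $e$ has a finite \emph{support} in $G$ and a \emph{base point} $x(e)$ in its support, both equivariant, and that the cells occurring in $\partial e$ are supported in the support of $e$. For $S\subseteq G$, let $X(S)$ be the subcomplex spanned by the cells supported in $S$. We call $X$ a \defin{local resolution} if the following hold in each degree $j$.
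\begin{itemize}
\item[(R1)] The supports of the $j$-cells have diameter at most some constant $\rho_j$.
\item[(R2)] If $S$ is $\delta$-separated, then the number of $j$-cells of $X(S)$ with a given base point, and the coefficients of their boundaries, are bounded in terms of $j$ and $\delta$.
\item[(R3)] For every $r$ there is $R\geq r$ such that, for all $1$-dense $N$ and all $x\in G$, every reduced $j$-cycle of $X(N\cap B(x,r))$ is a boundary in $X(N\cap B(x,R))$.
\end{itemize}
In (R3) we include $j=-1$, where the chain group is $\br$.
\end{dfn}

A lattice $\Gamma$ permutes the cells freely, since it acts freely on the base points. For a $\Gamma$-invariant $S$ we denote by $X(S)_\Gamma$ the complex of coinvariants, whose basis is the set of orbits of cells. By (R3), $X(S)$ is a free resolution of $\br$ over $\br\Gamma$ when $S$ is $1$-dense. Hence
\begin{equation}\label{eq:res}
H_i(X(S)_\Gamma)\xrightarrow{\ \cong\ }H_i(X_\Gamma)=H_i(\Gamma)\quad\text{if $S$ is $\Gamma$-invariant and $1$-dense.}
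\end{equation}

Now let $M$ be a contractible well-covered $G$-space and let $C\subseteq M$ be a compact set with $GC=M$. Choose members $O_1,\dots,O_l$ of the cover whose union $O$ contains $B_1C$. Let $X$ be the ordered chain complex of the nerve of the family $\{pO_a\}_{p\in G,\,a\leq l}$. Its $j$-cells are the tuples
\[e=\bigl((p_0,a_0),\dots,(p_j,a_j)\bigr)\quad\text{such that}\quad O_e\coloneqq p_0O_{a_0}\cap\dots\cap p_jO_{a_j}\neq\emptyset,\]
repetitions being allowed. The support of $e$ is $\{p_0,\dots,p_j\}$ and its base point is $p_0$.

\begin{lem}\label{lem:nerve}
This complex is a local resolution. If $\Gamma$ is a torsion free lattice and $S\subseteq G$ is $\Gamma$-invariant, then $H_*(X(S)_\Gamma)\cong H_*(\Gamma\bs SO)$, naturally in $S$.
\end{lem}
\begin{proof}
Recall the homological nerve theorem: the Mayer--Vietoris double complex, formed by the singular chains of the sets $O_e$ for $e$ in $X(S)$, maps by quasi-isomorphisms both to $X(S)$ and to the singular complex of $SO$. These maps are natural in $S$ and equivariant. A torsion free lattice $\Gamma$ acts freely and properly on $M$. So if $S$ is $\Gamma$-invariant, the three complexes are free over $\br\Gamma$, and the maps remain quasi-isomorphisms on coinvariants. This proves the second assertion.

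Properness gives (R1). Then (R2) follows, because a ball of given radius contains boundedly many $\delta$-separated points. For (R3), a contraction of $M$ moves the relatively compact set $B_rO$ inside a compact set, which by properness lies in $B_tC$ for some $t\geq r$. As $N$ is $1$-dense and $B_1C\subseteq O$, we have
\[(N\cap B(x,r))\,O\subseteq xB_rO\subseteq xB_tC\subseteq (N\cap B(x,t+1))\,O.\]
The middle inclusion is null-homotopic. By the nerve theorem, $R=t+1$ works.
\end{proof}

\subsection{Comparing two nets}

Fix a local resolution $X$ and declare its cells orthonormal. The following is the method of acyclic carriers, with canonical fillings.

\begin{lem}\label{lem:compare}
To every pair of $\delta$-nets $N,N'$ one can assign, in a Borel and $G$-equivariant way, chain maps $A\colon X(N)\to X(N')$ and $A'\colon X(N')\to X(N)$ and homotopies
\[1-A'A=\partial h+h\partial,\qquad 1-AA'=\partial h'+h'\partial,\]
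whose $\ell^2$-operator norms in degree $j$ are bounded in terms of $j$ and $\delta$ only.
\end{lem}
\begin{proof}
In degree $-1$ let $A,A'$ be the identity of $\br$ and let $h,h'$ be zero. Suppose that in degrees less than $j$ the maps have been defined, have bounded norms, and move supports by a bounded distance.

For a $j$-cell $e$ of $X(N)$, the reduced cycle $A\partial e$ is supported in $B(x(e),r)$, with $r$ independent of $e$, $N$ and $N'$. Take $R$ from (R3), and define $Ae$ to be the chain \emph{of least norm} in $X(N'\cap B(x(e),R))$ with boundary $A\partial e$. Define $A'$ symmetrically. Next, $e-A'Ae-h\partial e$ is supported within bounded distance of $x(e)$, and its boundary is $(1-A'A-\partial h)\partial e=h\partial\partial e=0$. Define $he$ to be its filling of least norm, in a ball around $x(e)$ given by (R3). Define $h'$ symmetrically. Fillings of least norm are unique, so the construction is Borel and equivariant.

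By (R2), the boundary matrices of the balls used in degree $j$ are integer matrices of bounded size with bounded entries. There are finitely many such matrices, so the norm of each filling is at most a constant times the norm of the cycle it fills. The four maps therefore have bounded entries. They also have boundedly many nonzero entries in each row and column, and this bounds their norms.
\end{proof}

\section{\texorpdfstring{$\ell^2$}{l2}-Betti numbers}

For a $\delta$-separated set $S$, let $\Delta=\partial\partial^*+\partial^*\partial$ be the Laplacian on the $\ell^2$-completion of $X_i(S)$. Here we drop the augmentation, so $\partial=0$ in degree $0$. By (R1) and (R2) there is $c=c(\delta)\geq2$ which bounds the $\ell^1$-norm of every row of $\Delta$, and hence $\|\Delta\|$. Put
\[q\coloneqq1-\Delta/c,\qquad\text{so that}\quad 0\leq q\leq1.\]
For $S=N_0(\omega)$ we write $q_0$, and we let $\Pi_0$ be the orthogonal projection onto $\ker\Delta$.

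\subsection{Reminders about traces and cross sections}

Let $N$ be a $\Gamma$-random $\delta$-net. By an \emph{operator} we mean a measurable, $\Gamma$-equivariant and uniformly bounded family of operators indexed by $\omega\in\Omega$. The trace of an operator $T$ on the completion of $X_i(N)$ is
\[\tau(T)\coloneqq\frac1{\covol(\Gamma)}\,\be\sum_{x(e)\in F}\langle Te,e\rangle,\]
where $e$ runs over the $i$-cells of $X(N)$. By Lemma \ref{lem:count} and (R2), $\tau(1)$ is bounded in terms of $\delta$ only.

We have $\tau(T'T)=\tau(TT')$, also when $T$ and $T'$ go back and forth between two random nets. Indeed, the expected sum of $\langle Te,f\rangle\langle T'f,e\rangle$ over all $f$ and all $e$ based in $F$ converges absolutely by Cauchy--Schwarz. Translating by $\gamma^{-1}$ the terms with $x(f)\in\gamma F$ exchanges the roles of $e$ and $f$. In particular $|\tau(TT')|\leq\tau(T)\|T'\|$ whenever $T\geq0$.

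The cross section $Y$ carries a probability measure $\nu$ and a constant $\covol(Y)$, such that the action map sends $\lambda|_U\times\nu$ to $\covol(Y)\mu|_{UY}$, see \cite[Proposition 4.3]{kpv}. For a $G$-equivariant operator $T$ over $N_0$ this gives
\begin{equation}\label{eq:palm}
\tau(T)=\frac1{\covol(Y)}\int_Y\sum_{x(e)=1}\langle T_ye,e\rangle\,d\nu(y),
\end{equation}
which does not depend on $\Gamma$.

\begin{fact}[\cite{gab,kpv}]\label{fact}
For the local resolution of Lemma \ref{lem:nerve} we have $\tau(\Pi_0)=\beta_i(G)$.
\end{fact}

Indeed, let $\mathcal R_Y$ be the restriction to $Y$ of the orbit equivalence relation. Theorem A of \cite{kpv} states that $\beta_i(G)=\beta_i(\mathcal R_Y)/\covol(Y)$. By \cite[Section 3]{gab}, $\beta_i(\mathcal R_Y)$ is the von Neumann dimension of the space of harmonic $i$-chains of any uniformly locally bounded $\mathcal R_Y$-simplicial complex with contractible fibers. The map $g\mapsto g^{-1}y$ identifies $N_0(y)$ with the $\mathcal R_Y$-class of $y$. So the nerves of the covers $\{pO_a\}_{p\in N_0(y),\,a\leq l}$ of $M$ form such a complex, by the nerve theorem. Its ordered and oriented chains are homotopy equivalent through natural maps carried by the simplices. These maps are bounded, so the dimension is the integral in \eqref{eq:palm} for $T=\Pi_0$.

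\subsection{A uniform estimate}

\begin{prop}\label{prop:uniform}
Given $\delta$, there is a sequence $\eta_k\to0$ such that, for every lattice $\Gamma$ and every $\Gamma$-random $\delta$-net $N$,
\[|\tau(q^k)-\beta_i(G)|\leq\eta_k.\]
\end{prop}
\begin{proof}
All implied constants are independent of $\Gamma$, $N$ and the integers $k,m\geq1$. Apply Lemma \ref{lem:compare} to the pair $N,N_0$. We compute the number
\[\sigma\coloneqq\tau(q^kA'q_0^mA)=\tau(q_0^mAq^kA')\]
in two ways. The operator $u=(1+q_0+\dots+q_0^{m-1})/c$ commutes with $\partial^*\partial$, so
\[q_0^m=1-\Delta u=1-\partial(\partial^*u)-(u\partial^*)\partial.\]
The same holds for $q^k$. Together with Lemma \ref{lem:compare}, this gives operators $a,b,a',b'$ such that
\[A'q_0^mA=1+\partial a+b\partial,\qquad Aq^kA'=1+\partial a'+b'\partial,\qquad \|a\|,\|b\|=O(m).\]

Both $\|q^k\partial\|^2$ and $\|\partial q^k\|^2$ are at most $\|q^{2k}\Delta\|\leq c/k$. The first expression for $\sigma$ therefore yields
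\[\sigma=\tau(q^k)+\tau(q^k\partial a)+\tau(b\partial q^k)=\tau(q^k)+O(m/\sqrt k).\]
On the other hand $\Pi_0\partial=0$ and $\partial\Pi_0=0$, so $\Pi_0Aq^kA'\Pi_0=\Pi_0$. Since $q_0^m-\Pi_0\geq0$ and $\|Aq^kA'\|=O(1)$, the second expression yields
\[\sigma=\tau(\Pi_0)+\tau\bigl((q_0^m-\Pi_0)Aq^kA'\bigr)=\beta_i(G)+O\bigl(\tau(q_0^m-\Pi_0)\bigr).\]
By \eqref{eq:palm}, the number $\tau(q_0^m-\Pi_0)$ is independent of $\Gamma$ and $N$. It tends to $0$ because $q_0^m\to\Pi_0$ strongly. Now take $m=\lceil k^{1/4}\rceil$.
\end{proof}

\section{Betti numbers of lattices}

Let $\{\Gamma_n\}_n$ be a Farber sequence of lattices of $G$, with fundamental domains $F_n$. Put $v_n\coloneqq\covol(\Gamma_n)$ and $\iota_n\coloneqq\iota_{\Gamma_n}$.

\begin{thm}\label{thm:main}
Suppose that $G$ has a contractible well-covered $G$-space $M$. Then
\[\beta_i(G)\leq\liminf_n\frac{b_i(\Gamma_n)}{v_n},\]
and $b_i(\Gamma_n)/v_n\to\beta_i(G)$ if the sequence is nowhere thin. When $\Gamma_n$ is torsion free, $b_i(\Gamma_n)=b_i(\Gamma_n\bs M)$.
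\end{thm}

For spaces $Z\subseteq Z'$, let $\nabla_i(Z,Z')$ be the rank of $H_i(Z)\to H_i(Z')$.

\begin{thm}\label{thm:thick}
Suppose moreover that the lattices are torsion free. Let $C\subseteq M$ be compact with $GC=M$, and let $W_n\subseteq M$ be $\Gamma_n$-invariant sets such that
\begin{equation}\label{eq:sandwich}
\{\iota_n\geq s\}\,C\subseteq W_n\subseteq\{\iota_n\geq\delta\}\,C
\end{equation}
for some $s,\delta>0$ independent of $n$. Then
\[\beta_i(G)=\lim_n\frac{\nabla_i(\Gamma_n\bs W_n,\Gamma_n\bs M)}{v_n}.\]
This applies in particular to the following sets:
\begin{itemize}
\item $W_n=\{g\in G\colon g^{-1}\Gamma_ng\cap V=\{1\}\}\,C$, where $V$ is a relatively compact neighborhood of the identity;
\item $W_n=\{\xi\in M\colon d_M(\gamma\xi,\xi)>\eps\text{ for all }\gamma\in\Gamma_n\setminus\{1\}\}$, where $\eps>0$ and $d_M$ is a proper, compatible and $G$-invariant metric on $M$.
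\end{itemize}
\end{thm}

\subsection{The complex of the thick part}

Fix $\delta$ as in Section \ref{sect:nets}. Let $D_n$ be maximal among the $\Gamma_n$-invariant $\delta$-separated subsets of $\{\iota_n\geq\delta\}$. Every orbit in $\{\iota_n\geq\delta\}$ is $\delta$-separated, so by maximality each point of this set is at distance less than $\delta$ from $D_n$. Put
\[N_n(\omega)\coloneqq D_n\cup\{p\in N_0(\omega)\colon d(p,D_n)\geq\delta\}.\]
This set is $\delta$-separated and $(1/2+\delta)$-dense. Hence $N_n$ is a $\Gamma_n$-random $\delta$-net, and it coincides with $D_n$ on $\{\iota_n\geq\delta\}$.

Let $Q_n\coloneqq X(D_n)_{\Gamma_n}$. By Lemma \ref{lem:count} and (R2) this complex has $O(v_n)$ cells in each degree. Let $\theta_n(s)$ be the expected number of $i$-cells of $X(N_n)$ based in $F_n\cap\{\iota_n<s\}$. It also bounds the number of $i$-cells of $Q_n$ based in $\{\iota_n<s\}$. Since $\{\iota_n<s\}B_{\delta/2}\subseteq\{\iota_n<s+\delta\}$, the same lemma and the Farber condition give
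\begin{equation}\label{eq:thin}
\theta_n(s)=o(v_n)\quad\text{for every }s.
\end{equation}

\begin{prop}\label{prop:finite}
We have $b_i(Q_n)/v_n\to\beta_i(G)$.
\end{prop}
\begin{proof}
Let $\bar\Delta_n$ be the Laplacian of $Q_n$ in degree $i$ and put $\bar q_n\coloneqq1-\bar\Delta_n/c$. As $\Gamma_n$ permutes the cells freely, the operators $\partial$ and $\partial^*$ of $Q_n$ are induced by those of $X(D_n)$. So the rows of $\bar\Delta_n$ have $\ell^1$-norm at most $c$, and $0\leq\bar q_n\leq1$. Moreover, for a cell $e$ with orbit $\bar e$,
\begin{equation}\label{eq:down}
\langle\bar q_n^k\bar e,\bar e\rangle=\sum_{\gamma\in\Gamma_n}\langle q^ke,\gamma e\rangle,
\end{equation}
where $q$ is computed in $X(D_n)$.

We first recall L\"uck's argument \cite{luc}. Fix $k\geq2$ and let $L=O(v_n)$ be the size of the integer matrix $\bar\Delta_n$. The product of its nonzero eigenvalues is, up to sign, a coefficient of its characteristic polynomial, so it is at least $1$. Hence at most $2L\log c/\log k$ eigenvalues lie in $(0,k^{-1/2})$. Since $b_i(Q_n)=\dim\ker\bar\Delta_n$, we get
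\begin{equation}\label{eq:luck}
0\leq\Tr(\bar q_n^k)-b_i(Q_n)\leq L\Bigl(\frac{2\log c}{\log k}+\exp\bigl(-\sqrt k/c\bigr)\Bigr).
\end{equation}

Let $q_n$ be the operator $q$ of the random net $N_n$. By (R1) there is $R=R(k)$ such that, in any $X(S)$ with $S$ $\delta$-separated, the chain $q^ke$ is supported in $B(x(e),R)$ and depends only on $S\cap B(x(e),R)$. We take $R>\rho_i$. Suppose that $\iota_n(x(e))\geq2R+\delta$. Then $N_n$ and $D_n$ agree on this ball, and only $\gamma=1$ contributes to \eqref{eq:down}. So $q_n^k$ and $\bar q_n^k$ have the same diagonal entry at such a cell. All the other diagonal entries lie in $[0,1]$, whence
\[\bigl|\Tr(\bar q_n^k)-v_n\tau(q_n^k)\bigr|\leq\theta_n(2R+\delta).\]
Together with \eqref{eq:thin}, \eqref{eq:luck} and Proposition \ref{prop:uniform}, this shows that
\[\limsup_n\Bigl|\frac{b_i(Q_n)}{v_n}-\beta_i(G)\Bigr|\leq\eta_k+O\Bigl(\frac1{\log k}\Bigr).\]
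Let $k\to\infty$.
\end{proof}

For a $\Gamma_n$-invariant set $S\subseteq G$, let $r_n(S)$ be the rank of $H_i(X(S)_{\Gamma_n})\to H_i(X_{\Gamma_n})=H_i(\Gamma_n)$.

\begin{lem}\label{lem:rank}
For every $s$ we have $r_n(D_n\cap\{\iota_n\geq s\})/v_n\to\beta_i(G)$. In particular $r_n(D_n)/v_n\to\beta_i(G)$.
\end{lem}
\begin{proof}
The set $S\coloneqq D_n\cup\{\iota_n<\delta\}$ is $\Gamma_n$-invariant and $1$-dense. By \eqref{eq:res}, an $i$-cycle $z$ of $Q_n$ which vanishes in $H_i(\Gamma_n)$ is a boundary in $X(S)_{\Gamma_n}$. Write $z=\partial w+\partial w'$, where $w$ is in $Q_n$ and the support of each cell of $w'$ meets $\{\iota_n<\delta\}$. Then $z$ is homologous in $Q_n$ to $z-\partial w=\partial w'$, all of whose cells are based in $\{\iota_n<\delta+2\rho_{i+1}\}$. Therefore
\[0\leq b_i(Q_n)-r_n(D_n)\leq\theta_n(\delta+2\rho_{i+1}).\]
Replacing $D_n$ by $D_n\cap\{\iota_n\geq s\}$ deletes at most $\theta_n(s+2\rho_i)$ of the $i$-cells of $Q_n$. So it lowers the dimension of the space of $i$-cycles, and hence $r_n$, by at most this number. We conclude by \eqref{eq:thin} and Proposition \ref{prop:finite}.
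\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:thick}}

In both proofs $X$ is the local resolution of Lemma \ref{lem:nerve}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $r_n(D_n)\leq b_i(\Gamma_n)$, the inequality follows from Lemma \ref{lem:rank}. If the sequence is nowhere thin, choose $\delta$ so that $\iota_n\geq\delta$ on $G$ for all $n$. Then $D_n$ is $1$-dense, so $b_i(Q_n)=b_i(\Gamma_n)$ by \eqref{eq:res}, and Proposition \ref{prop:finite} gives the limit. The last assertion is Lemma \ref{lem:nerve} for $S=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
We may decrease $\delta$ in \eqref{eq:sandwich}, and so use it to define $D_n$. Recall that $B_1C\subseteq O$, and choose $t$ with $O\subseteq B_tC$. Then
\[\bigl(D_n\cap\{\iota_n\geq s+2t\}\bigr)\,O\subseteq W_n\subseteq D_nO.\]
By Lemma \ref{lem:nerve}, the number $\nabla_i(\Gamma_n\bs W_n,\Gamma_n\bs M)$ lies between $r_n(D_n\cap\{\iota_n\geq s+2t\})$ and $r_n(D_n)$. Lemma \ref{lem:rank} gives the limit.

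It remains to check \eqref{eq:sandwich} in the two examples. In the first, take $B_\delta\subseteq V\subseteq B_s$. In the second, continuity provides $\delta$ such that the elements of $B_\delta$ move each point of $C$ by at most $\eps$. Properness provides $s$ such that the elements outside $B_s$ move each point of $C$ by more than $\eps$. Both inclusions now follow from $d_M(\gamma g\xi,g\xi)=d_M(g^{-1}\gamma g\xi,\xi)$ for $\xi\in C$.
\end{proof}

\section{Groups with a cocompact lattice}

When $G$ has a cocompact lattice, an algebraic hypothesis can replace the space $M$.

\begin{thm}\label{thm:fp}
Suppose that $G$ has a cocompact lattice $\Lambda$ of type $\FP_\infty$. Then every Farber sequence of lattices satisfies $\beta_i(G)\leq\liminf_nb_i(\Gamma_n)/v_n$, and $b_i(\Gamma_n)/v_n\to\beta_i(G)$ if the sequence is nowhere thin.
\end{thm}

In this section we rescale $d$ so that $\Lambda$ is $1/2$-dense.

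\begin{lem}\label{lem:circuits}
Under the hypothesis of Theorem \ref{thm:fp}, the group $G$ has a local resolution.
\end{lem}
\begin{proof}
Let $E$ be a free resolution of $\br$ over $\br\Lambda$ with finitely many generators in each degree. For a generator $f$ and $g\in\Lambda$, place the basis vector $gf$ at the point $g$. In each degree, the boundary of $E$ moves positions by a bounded distance. Moreover a reduced cycle placed in $B(x,r)$ bounds a chain placed in $B(x,R)$, with $R$ independent of $x$. Indeed we can translate $x$ into $B_1$, and the cycles placed in $B_{r+1}$ form a finite dimensional space.

We build $X$ by induction, taking the points of $G$ as $0$-cells. Suppose that $X$ is built up to degree $j$ and satisfies (R1), (R2) and, in degrees less than $j$, also (R3). Let $N$ be $1$-dense. The recursion of Lemma \ref{lem:compare}, with arbitrary fillings in the prescribed balls, gives chain maps $A\colon X(N)\to E$ and $A'\colon E\to X(N)$ in degrees at most $j$. It also gives $h$ with $1-A'A=\partial h+h\partial$ in degrees less than $j$. These maps move supports by a distance bounded independently of $N$. Consider the reduced $j$-cycles
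\begin{equation}\label{eq:small}
(1-A'A-h\partial)e\quad\text{and}\quad A'\partial f,
\end{equation}
where $e$ is a $j$-cell of $X(N)$ and $f$ is a basis vector of $E_{j+1}$. There is $t$, independent of $N$, such that each of them lies in $X(N\cap B(p,t))$ for some $p\in N$ within distance $1$ of $x(e)$, respectively of $f$.

Call \emph{circuit} a reduced $j$-cycle with coprime integer coefficients whose set of cells is minimal among those of nonzero reduced cycles. The boundary matrix is integral, so by induction on the number of cells every reduced cycle is a linear combination of circuits made of its own cells. We let the $(j+1)$-cells of $X$ be the pairs $(p,z)$, where $p\in G$ and $z$ is a circuit of $X(B(p,t))$. Such a cell has boundary $z$ and base point $p$, and its support is the union of $\{p\}$ and the supports of the cells of $z$.

Condition (R1) is clear. Condition (R2) holds because, for $\delta$-separated $S$, the degree $j$ boundary matrix of $X(S\cap B(p,t))$ belongs to a finite list, and each matrix has finitely many circuits. For (R3), let $z$ be a reduced $j$-cycle of $X(N\cap B(x,r))$. Write $Az=\partial w$, with $w$ placed within bounded distance of $x$. Then
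\[z=(1-A'A-h\partial)z+A'\partial w\]
is a combination of cycles \eqref{eq:small} within bounded distance of $x$. Each of these is a combination of circuits of $X(N\cap B(p,t))$, and so it is a boundary there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Take $X$ from Lemma \ref{lem:circuits}. In Section \ref{sect:nets} use instead $\Omega=G/\Lambda$ and $Y=\{\Lambda\}$, so that $N_0(g\Lambda)=g\Lambda$ and $\covol(Y)=\covol(\Lambda)$. Freeness of the action on $\Omega$ was needed only for Fact \ref{fact}. Here $X(\Lambda)$ is a free resolution over $\br\Lambda$ which is finitely generated in each degree, so \eqref{eq:palm} gives $\tau(\Pi_0)=\beta_i(\Lambda)/\covol(\Lambda)$. This equals $\beta_i(G)$ by \cite[Theorem B]{kpv}. Hence Propositions \ref{prop:uniform} and \ref{prop:finite} and Lemma \ref{lem:rank} hold, and we conclude as for Theorem \ref{thm:main}.
\end{proof}

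\begin{crl}
Let $\{\Gamma_n\}_n$ be a Farber sequence of cocompact lattices of $G$, and let $G_0$ be the identity component of $G$. The conclusions of Theorem \ref{thm:fp} hold in each of the following cases:
\begin{itemize}
\item $G$ is almost connected;
\item $G$ is totally disconnected and has a proper cocompact action on a contractible simplicial complex;
\item $G/G_0$ has such an action.
\end{itemize}
\end{crl}
\begin{proof}
In each case $G$ acts on a contractible simplicial complex (a point in the first case) with finitely many orbits of simplices, and the stabilizer $H$ of every simplex is open and almost connected. Put $\Lambda\coloneqq\Gamma_1$. Since $H$ is open and $\Lambda\bs G$ is compact, the set $\Lambda\bs G/H$ is finite and $\Lambda\cap H$ is cocompact in $H$.

The quotient of $H$ by a maximal compact subgroup is a contractible manifold with an invariant Riemannian metric, see \cite[Theorem A.5]{abe}. The group $\Lambda\cap H$ acts on it properly and cocompactly, so it is of type $\FP_\infty$: the ordered chains of the nerve of a locally finite invariant cover by small convex balls provide a resolution. Finally, a group which acts on a contractible complex with finitely many orbits of cells and stabilizers of type $\FP_\infty$ is itself of type $\FP_\infty$, see \cite[Proposition 1.1]{bro}. So Theorem \ref{thm:fp} applies to $\Lambda$.
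\end{proof}

\end{document}
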